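\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\FP}{{\rm FP}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[The $p$-frame potential for at most $2d$ vectors]{The minimizers of the $p$-frame potential\\ for at most $2d$ vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frame potential, Regular simplices, Orthogonal projections}

\begin{abstract}
We study the $p$-frame potential $\sum_{i\neq j}|\langle \vx_i,\vx_j\rangle|^p$ of $N=d+m$ unit vectors in $\R^d$ for $0<p<2$. We prove that it is at least $m\cdot\min_{k\geq1}(k+1)k^{1-p}$, and that equality holds only for orthogonal unions of regular simplices and an orthonormal set. This gives all minimizers for any fixed $m$ and $p$ once $d$ is large. If $m$ divides $d$, we determine all minimizers for every $p\in(0,2)$; the case $m=1$ is a theorem of Xu and Xu. For the other $N\leq 2d$, we determine all minimizers for every $p\in(0,2)$ outside an interval of length $O(m^2/d^2)$ ending at $2$. We also show that unions of simplices fail to be optimal on an interval of this order. The main tool is a sharp inequality for the off-diagonal entries of an orthogonal projection.
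\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $p$-frame potential}

Let $S(N,d)$ be the collection of all families $X=\{\vx_1,\ldots,\vx_N\}$ of unit vectors in $\R^d$, with repetitions allowed. For $p>0$, the {\em $p$-frame potential} of $X$ is
\[
\FP_{p,N,d}(X):=\sum_{i\neq j}|\langle \vx_i,\vx_j\rangle|^p .
\]
It measures how far $X$ is from being orthonormal. The basic problem is to find its minimizers on $S(N,d)$ when $N>d$. The potential is invariant under orthogonal maps, under reordering, and under changing the signs of individual vectors. We identify families that differ by these operations, and uniqueness is always meant in this sense. Throughout the paper,
\[
m:=N-d\geq 1 .
\]

\subsection{Related work}

For $p=2$ the minimizers are the unit-norm tight frames \cite{BF}. For $p>2$, equiangular tight frames are optimal whenever they exist \cite{EO}, and tight designs are optimal on intervals between consecutive even integers \cite{BGMPV}. Bukh and Cox \cite{BC} bounded $\max_{i\neq j}|\langle \vx_i,\vx_j\rangle|$ from below by studying the kernel of the Gram matrix. Glazyrin \cite{G} carried their method over to the $p$-frame potential and obtained bounds that are attained by several infinite families.

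The range $0<p<2$ rewards exact orthogonality, and there the minimizer can change many times as $p$ varies. If $d$ divides $N$, copies of an orthonormal basis are optimal on the whole range \cite{EO}. In the plane, a repeated orthonormal basis is optimal for all odd $N$ when $p\leq \ln 3/\ln 2$ \cite{BCGKO}. For general $N$ and $1\leq p<2$, Glazyrin and Park \cite{GP} proved
\begin{equation}\label{eq:GP}
\FP_{p,N,d}(X)\geq \frac{2m}{p^{p/2}(2-p)^{(2-p)/2}} .
\end{equation}
They also showed that, for $m<d$, an orthonormal basis with $m$ of its vectors doubled is optimal if $p\leq 2\ln\frac{2m+1}{2m}/\ln\frac{m+1}{m}$. This threshold is below $1.17$ and tends to $1$ as $m$ grows.

The full sequence of transitions is known for $m=1$. Put
\[
p_0:=0,\qquad p_k:=\frac{\ln(k+2)-\ln k}{\ln(k+1)-\ln k}\quad (k\geq1).
\]
These numbers increase to $2$, and $p_1=\ln3/\ln2$. Chen, Gonzales, Goodman, Kang and Okoudjou \cite{Chen} conjectured, and Xu and Xu \cite{XX} proved, the following description. For $p_{k-1}<p<p_k$ and $k\leq d$, the minimizer is a regular simplex of dimension $k$ together with an orthonormal basis of its orthogonal complement. For $p_{d-1}<p<2$, it is the regular simplex of dimension $d$. The proof in \cite{XX} works with a single vector in the kernel of the Gram matrix, so it is specific to $m=1$. We are not aware of a published case with $d+2\leq N<2d$ and $1.17\leq p<2$ in which the minimizer has been identified.

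\subsection{Our contributions}

We show that the simplices found for $m=1$ are the building blocks of the minimizers for all $m\leq d$, except when $p$ is close to $2$ and $m$ does not divide $d$.

A {\em regular simplex of dimension $k$} is a set of $k+1$ unit vectors with pairwise inner products $-1/k$. For $k=1$ it is a doubled vector, up to sign. Let $k_1,\ldots,k_m$ be positive integers with $k_1+\cdots+k_m\leq d$. We write
\[
L^d_{k_1,\ldots,k_m}\in S(d+m,d)
\]
for the union of regular simplices of dimensions $k_1,\ldots,k_m$ lying in mutually orthogonal subspaces, together with an orthonormal basis of the orthogonal complement of these subspaces. Its potential is $\sum_a (k_a+1)k_a^{1-p}$.

\begin{theorem}\label{T1}
Let $N=d+m$, $k\geq1$ and $p\in(p_{k-1},p_k]$. Every $X\in S(N,d)$ satisfies
\begin{equation}\label{eq:main}
\FP_{p,N,d}(X)\geq m\,(k+1)k^{1-p}.
\end{equation}
\begin{enumerate}[{\rm (i)}]
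\item If $p<p_k$, equality holds if and only if $km\leq d$ and $X=L^d_{k,\ldots,k}$.
\item If $p=p_k$, equality holds if and only if $X=L^d_{k_1,\ldots,k_m}$ with all $k_a\in\{k,k+1\}$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:main} is the sharp form of \eqref{eq:GP}, for every $p<2$ and every $m$. By \eqref{eq:pk} below, the condition $km\leq d$ holds whenever $1\leq p<2$ and $N\leq(3-p)d$. In particular, for fixed $m$ and $p$ the problem is solved in all large dimensions.

Now fix $N\leq2d$ and write $d=km+r$ with $k\geq1$ and $0\leq r<m$. Theorem \ref{T1} gives all minimizers for $p\leq p_k$. Beyond $p_k$, the simplices preferred by the potential no longer fit into $\R^d$. Let $B_{N,d}$ be the {\em balanced} family $L^d_{k_1,\ldots,k_m}$, in which $r$ of the $k_a$ equal $k+1$ and the other $m-r$ equal $k$.

\begin{theorem}\label{T2}
Let $N=d+m$ and $d=km+r$, where $k\geq1$ and $0\leq r<m$. Let $p_k<p<2$.
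\begin{enumerate}[{\rm (i)}]
\item If $r=0$, then $B_{N,d}$ is the unique minimizer of $\FP_{p,N,d}$.
\item If $r>0$ and $p\leq 2-\frac{2}{k(k+1)}$, then $B_{N,d}$ is the unique minimizer of $\FP_{p,N,d}$.
\item If $r>0$ and $p\geq 2-\frac1{5(k+2)^2}$, then no family $L^d_{k_1,\ldots,k_m}$ is a minimizer.
\end{enumerate}
\end{theorem}

Table \ref{tab} collects these results. When $m$ divides $d$, they solve the problem for all $p\in(0,2)$. For the other $N\leq 2d$, we do not identify the minimizers when $\max\{p_k,\,2-\frac{2}{k(k+1)}\}<p<2$. Part (iii) shows that new configurations do appear in this interval, and that the order $k^{-2}$ of its length cannot be improved. The range in part (ii) is nonempty exactly when $k\geq3$.

\begin{table}[ht]
\caption{Minimizers for $N=d+m$ and $d=km+r$, with $k\geq 1$ and $0\leq r<m$}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
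\hline
$p$ & $r$ & Minimizers\\ \hline
$p_{j-1}<p<p_j$, \ $1\leq j\leq k$ & any & $L^d_{j,\ldots,j}$\\ \hline
$p=p_j$, \ $1\leq j\leq k$ & any & all $L^d_{k_1,\ldots,k_m}$ with $k_a\in\{j,j+1\}$\\ \hline
$p_k<p<2$ & $r=0$ & $B_{N,d}$\\ \hline
$p_k<p\leq 2-\frac{2}{k(k+1)}$ & $r>0$ & $B_{N,d}$\\ \hline
$2-\frac{1}{5(k+2)^2}\leq p<2$ & $r>0$ & not of the form $L^d_{k_1,\ldots,k_m}$\\ \hline
\end{tabular}
\end{table}

\subsection{Organization}

Section 2 derives Theorem \ref{T1} from an inequality for orthogonal projections, Lemma \ref{key}, which is proved in Section 3. Section 4 contains the proof of Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1}}

For $1<p<2$ we use the notation
\[
\delta:=2-p,\qquad q:=\frac p{p-1},\qquad \eps:=q-2=\frac{\delta}{p-1},\qquad E(x):=x(x-1)^{1-p}\quad(x>1).
\]
A regular simplex with $n$ vertices has potential $E(n)$. Differentiation gives
\begin{equation}\label{eq:der}
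E'(x)=\frac{\delta x-1}{(x-1)^{p}},\qquad
E''(x)=\frac{(p-1)(2-\delta x)}{(x-1)^{p+1}},\qquad
E'''(x)=-\frac{p(p-1)(3-\delta x)}{(x-1)^{p+2}} .
\end{equation}
The difference $E(k+2)-E(k+1)$ has the sign of $p_k-p$. Since $1<p_k<2$, Rolle's theorem applied at $p=p_k$ yields
\begin{equation}\label{eq:pk}
\frac1{k+2}<2-p_k<\frac1{k+1}\qquad(k\geq1).
\end{equation}
Hence the $p_k$ increase to $2$. Among the integers $n\geq2$, the value $E(n)$ is smallest exactly at $n=k+1$ if $p_{k-1}<p<p_k$, and exactly at $n=k+1$ and $n=k+2$ if $p=p_k$.

Let $J_n$ be the $n\times n$ all-ones matrix. We say that an orthogonal projection has {\em type $(n_1,\ldots,n_m)$} if conjugation by a signed permutation matrix turns it into the direct sum of $\frac1{n_1}J_{n_1},\ldots,\frac1{n_m}J_{n_m}$ and a possibly empty zero matrix. The following lemma is the core of the argument, and its proof is given in Section 3.

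\begin{lemma}\label{key}
Let $0<\eps<1$, $h(t):=t^\eps(1-t)$ and $C_\eps:=\max\{h(1/n):n=2,3,\ldots\}$. Every orthogonal projection $P\in\R^{N\times N}$ of rank $m$ satisfies
\[
\sum_{i\neq j}|P_{ij}|^{2+\eps}\leq C_\eps\, m .
\]
Equality holds if and only if $P$ has type $(n_1,\ldots,n_m)$ with $h(1/n_a)=C_\eps$ for all $a$.
\end{lemma}

The case $m=1$ is the key inequality of \cite{XX}; our proof does not use it. The link between projections and frames is the kernel of the Gram matrix. This idea is due to Bukh and Cox \cite{BC}, and it was combined with H\"older's inequality in \cite{G,GP,XX}.

Let $X\in S(d+m,d)$ have Gram matrix $A$. The kernel of $A$ has dimension at least $m$, so we can fix an orthogonal projection $P$ of rank $m$ with $AP=0$.

\begin{lemma}\label{link}
For every $i$ we have $P_{ii}<1$ and
\begin{equation}\label{eq:row}
P_{ii}\leq\sum_{j:\,j\neq i}|A_{ij}||P_{ij}| .
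\end{equation}
Suppose that $P$ has type $(n_1,\ldots,n_m)$ and that \eqref{eq:row} is an equality for every $i$. Suppose also that $|A_{ij}|^{p-1}=\lambda_i|P_{ij}|$ for all $i\neq j$, where $p>1$ and $\lambda_i>0$ depends only on $P_{ii}$. Then $X=L^d_{n_1-1,\ldots,n_m-1}$.
\end{lemma}

\begin{proof}
If $P_{ii}=1$, then the $i$-th column of $P$ is a coordinate vector, and $AP=0$ contradicts $A_{ii}=1$. The identity $(AP)_{ii}=0$ reads
\[
P_{ii}=-\sum_{j:\,j\neq i}A_{ij}P_{ij},
\]
which gives \eqref{eq:row}. Equality forces $A_{ij}P_{ij}\leq0$ for $j\neq i$.

Under the remaining assumptions, reorder the vectors and change their signs so that the nonzero blocks of $P$ are $\frac1{n_a}J_{n_a}$. An off-diagonal entry $A_{ij}$ vanishes unless $i$ and $j$ lie in the same nonzero block. Within the $a$-th block these entries have a common negative value, which equals $-1/(n_a-1)$ by the identity above.
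\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The families listed in (i) and (ii) attain \eqref{eq:main}. It remains to prove the bound and to show that no other family attains it.

{\em Case 1: $3/2<p<2$.} Here $0<\eps<1$. Summing \eqref{eq:row} over $i$ and applying H\"older's inequality, we get
\begin{equation}\label{eq:holder}
m\leq \sum_{i\neq j}|A_{ij}||P_{ij}|\leq \FP_{p,N,d}(X)^{1/p}\Big(\sum_{i\neq j}|P_{ij}|^q\Big)^{1/q}.
\end{equation}
Lemma \ref{key} now gives $\FP_{p,N,d}(X)\geq m\,C_\eps^{1-p}$. Since $(p-1)(q-1)=1$, we have
\begin{equation}\label{eq:hE}
h(1/x)^{1-p}=\big((x-1)x^{1-q}\big)^{1-p}=E(x)\qquad(x>1).
\end{equation}
Hence $C_\eps^{1-p}=\min_{n\geq2}E(n)=E(k+1)$, which proves \eqref{eq:main}.

Suppose that equality holds. By Lemma \ref{key}, $P$ has type $(n_1,\ldots,n_m)$, where every $n_a$ minimizes $E$ over the integers $n\geq 2$. Moreover, \eqref{eq:row} is an equality for every $i$. Equality in H\"older's inequality gives $|A_{ij}|^{p-1}=\lambda|P_{ij}|$ for all $i\neq j$ and some $\lambda>0$. Lemma \ref{link} shows that $X$ is one of the listed families.

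{\em Case 2: $0<p\leq3/2$.} Since $p_1>3/2$, we have $k=1$. Choose $p'\in(3/2,p_1)$. As $|A_{ij}|\leq1$, Case 1 gives
\[
\FP_{p,N,d}(X)\geq\FP_{p',N,d}(X)\geq 2m,
\]
and equality throughout forces $X=L^d_{1,\ldots,1}$.
\end{proof}

\begin{remark}
With absolute values and complex conjugates in the usual places, all our proofs apply in $\C^d$. Moreover, the lower bound in Case 1 uses neither the symmetry nor the positivity of $A$. So for $3/2<p<2$, every $A\in\C^{N\times N}$ with unit diagonal satisfies the sharp estimate
\[
\dim\ker A\leq\Big(\min_{k\geq1}(k+1)k^{1-p}\Big)^{-1}\sum_{i\neq j}|A_{ij}|^p .
\]
\end{remark}

\section{Proof of Lemma \ref{key}}

Let $P$ be an orthogonal projection of rank $m$. Put $t_i:=P_{ii}$ and $I:=\{i:t_i>0\}$. The rows and columns of $P$ with index outside $I$ vanish. For $i,j\in I$ define
\[
c_{ij}:=\frac{P_{ij}^2}{t_it_j}\in[0,1].
\]
This is the squared cosine of the angle between the $i$-th and $j$-th columns of $P$. From $P^2=P$ we obtain
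\begin{equation}\label{eq:sums}
\sum_{i\in I}t_i=m,\qquad \sum_{i\in I}P_{ij}^2=t_j,\qquad \sum_{j\in I}t_jc_{ij}=1 .
\end{equation}
If all $c_{ij}$ lie in $\{0,1\}$, then $c_{ij}=1$ is an equivalence relation on $I$. If in addition $t_j$ is constant on each class, then \eqref{eq:sums} gives $t_j=1/n$ on a class of size $n$. In that case $P$ has type $(n_1,\ldots,n_m)$, where the $n_a$ are the sizes of the classes.

The first step is to redistribute the sum in Lemma \ref{key} among the rows, so that each row can be estimated separately. We allow weights, which will be needed in Section 4.

\begin{lemma}\label{transfer}
Let $\mu:(0,1]\to(0,\infty)$ be such that $\mu(t)t^{\eps/2}$ is nondecreasing on $\{t_i:i\in I\}$. Then, with all indices running over $I$,
\[
\sum_{i\neq j}\mu(t_i)|P_{ij}|^{2+\eps}\leq\sum_{i}t_i\sum_{j}t_jc_{ij}\cdot\mu(t_j)\,t_j^\eps\big(c_{ij}^{\eps/2}-t_j\big).
\]
\end{lemma}

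\begin{proof}
Put $a_i:=\mu(t_i)t_i^{\eps/2}$ and $b_i:=t_i^{\eps/2}$. Adding and subtracting the diagonal terms, and using \eqref{eq:sums}, we write the left side as
\[
\sum_{i,j}P_{ij}^2c_{ij}^{\eps/2}a_ib_j-\sum_{i,j}P_{ij}^2\,\mu(t_j)t_j^{1+\eps}.
\]
The coefficient $P_{ij}^2c_{ij}^{\eps/2}$ is symmetric in $i$ and $j$, and $a_ib_j+a_jb_i\leq a_ib_i+a_jb_j$ by monotonicity. So the first sum does not decrease when $a_ib_j$ is replaced by $a_jb_j=\mu(t_j)t_j^\eps$. Finally, $P_{ij}^2=t_it_jc_{ij}$.
\end{proof}

We next record some properties of $h$, for $0<\eps<1$. It increases on $[0,t_*]$ and decreases on $[t_*,1]$, where
\[
t_*:=\frac{\eps}{1+\eps}<\frac12 .
\]
Put $f(z):=zh(z)$. Its second derivative
\[
f''(z)=(1+\eps)\big(\eps z^{\eps-1}-(2+\eps)z^\eps\big)
\]
is strictly decreasing and strictly convex. It vanishes at $z_1:=\eps/(2+\eps)$, and $t_*/2<z_1<t_*$.

\begin{lemma}\label{scalar}
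Let $0<\eps<1$, and let finitely many numbers $t_j,c_j\in(0,1]$ satisfy $\sum_jt_jc_j=1$. Then
\[
\sum_j t_jc_j\cdot t_j^\eps\big(c_j^{\eps/2}-t_j\big)\leq C_\eps .
\]
If equality holds, then there is an integer $n$ with $h(1/n)=C_\eps$ such that $c_j=1$ and $t_j=1/n$ for all $j$.
\end{lemma}

\begin{proof}
Put $z_0:=t_*/2<1/4$ and $\eta:=\eps(1+\eps)/(2+\eps)\in(0,1)$. The interval $[1/t_*,2/t_*)$ contains an integer, so
\begin{equation}\label{eq:z0}
h(z_0)<C_\eps .
\end{equation}

{\em Step 1: reduction to one variable.} Define
\[
\varphi(z):=\begin{cases} z\,h(z_0)(z/z_0)^\eta,&0\leq z\leq z_0,\\ f(z),&z_0\leq z\leq1.\end{cases}
\]
We claim that, for $z=tc$,
\begin{equation}\label{eq:major}
tc\cdot t^\eps(c^{\eps/2}-t)=z\big(z^{\eps/2}t^{\eps/2}-t^{1+\eps}\big)\leq\varphi(z).
\end{equation}
Fix $z$ and regard the middle expression as a function of $t\geq z$. Its derivative has the sign of $\hat t-t$, where $\hat t:=z_0(z/z_0)^{\eps/(2+\eps)}$. If $z\geq z_0$, then $\hat t\leq z$. The maximum is then $f(z)$, and it is attained only at $t=z$, that is, at $c=1$. If $z<z_0$, the maximum is attained at $\hat t$ and equals $z\,\hat t^{\,1+\eps}(1/z_0-1)=\varphi(z)$. This proves \eqref{eq:major}. Taking $c=1$ shows that $\varphi\geq f$.

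Since $z_0h'(z_0)/h(z_0)=\eta$, the function $\varphi$ is continuously differentiable. Its derivative is strictly increasing on $[0,z_1]$ and strictly decreasing on $[z_1,1]$.

Now consider a point at which the sum of the values of $\varphi$ at the coordinates is maximal, among all points with the given number of nonnegative coordinates summing to $1$. We may assume that the maximum is at least $C_\eps$, since otherwise we are done.

{\em Step 2: the positive coordinates are equal.} The derivative $\varphi'$ takes the same value at all positive coordinates. If these coordinates are not all equal, they take exactly two values $z<z_1<w$. The value $z$ occurs only once, because $\varphi$ is strictly convex near $z$. Thus $z+nw=1$ for some integer $n\geq1$. We rule this out in two cases.

{\em Case 1: $z\geq z_0$.} We have $\varphi\geq f$, with equality at $z$ and $w$. Hence $s=0$ is a local maximum of $f(z+s)+f(w-s)$, and so $f''(z)+f''(w)\leq0$. But the strict convexity of $f''$ gives
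\[
0=f'(w)-f'(z)=\int_z^wf''<\frac{w-z}2\big(f''(z)+f''(w)\big),
\]
a contradiction.

{\em Case 2: $z<z_0$.} The maximum equals $\varphi(z)+(1-z)h(w)$, and $\varphi(z)<zC_\eps$ by \eqref{eq:z0}. Hence $h(w)>C_\eps\geq h(1/2)$, which forces $w<1/2$. As $nw>3/4$, we get $n\geq2$. If $\eps\leq1/2$, then $t_*\leq1/3$, and the same reasoning gives $w<1/3$ and $n\geq3$.

Since $s=0$ is a local maximum of $\varphi(z+s)+nf(w-s/n)$, we have $\varphi''(z)+f''(w)/n\leq0$. On the other hand, $z<z_0$ and $w<1/n$ give
\begin{align*}
\varphi''(z)&>\eta(1+\eta)\frac{h(z_0)}{z_0}=(1+\eps)(1+\eta)z_0^\eps,\\
\frac{f''(w)}n&>\frac{f''(1/n)}n=(1+\eps)n^{-\eps}\Big(\eps-\frac{2+\eps}n\Big).
\end{align*}
Combining these inequalities with $nz_0\geq t_*$, we obtain
\begin{equation}\label{eq:contra}
(1+\eta)\Big(1+\frac1\eps\Big)^{-\eps}<\frac{2+\eps}n-\eps .
\end{equation}
If $n\geq3$, the right side is at most $\frac23(1-\eps)$. The left side exceeds $\eps^\eps/(1+\eps)\geq e^{-1/e}(1-\eps)$, and $e^{-1/e}>\frac23$. So \eqref{eq:contra} fails.

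If $n=2$, then $\eps>1/2$ and $\eta>0.3$. Thus \eqref{eq:contra} implies $(1-\eps/2)(1+1/\eps)^\eps>1.3$. On $[1/2,1]$, the logarithmic derivative of the function on the left is
\[
\ln\Big(1+\frac1\eps\Big)-\frac1{1+\eps}-\frac1{2-\eps}\leq\ln3-\frac43<0 .
\]
Its value at $\eps=1/2$ is $3\sqrt3/4<1.3$. This is again a contradiction.

{\em Step 3: conclusion.} All positive coordinates are equal to some $1/n$, so the maximum is $n\varphi(1/n)$. If $1/n<z_0$, this is less than $C_\eps$ by \eqref{eq:z0}. Therefore $1/n\geq z_0$, and the maximum is $h(1/n)\leq C_\eps$. Together with \eqref{eq:major}, this proves the inequality.

If equality holds, then the numbers $t_jc_j$ form a maximizing point. Hence $t_jc_j=1/n\geq z_0$ for all $j$, where $h(1/n)=C_\eps$. Equality in \eqref{eq:major} then gives $c_j=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Apply Lemma \ref{transfer} with $\mu\equiv1$. For each $i\in I$, apply Lemma \ref{scalar} to the pairs $(t_j,c_{ij})$ with $c_{ij}>0$, as \eqref{eq:sums} allows. This gives
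\[
\sum_{i\neq j}|P_{ij}|^{2+\eps}\leq\sum_{i\in I}t_i\,C_\eps=C_\eps\, m .
\]
If equality holds, then all $c_{ij}$ lie in $\{0,1\}$. On each class, $t_j$ has a constant value $1/n$ with $h(1/n)=C_\eps$. Hence $P$ has the stated type. Conversely, a block $\frac1nJ_n$ contributes $n(n-1)n^{-2-\eps}=h(1/n)$ to the sum.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Throughout this section $p_k<p<2$, and we put
\[
n:=k+1,\qquad M:=k+2 .
\]
By \eqref{eq:pk} we have $\delta<1/n$, and so $0<\eps<1$. For $X\in S(N,d)$ we take $A$ and $P$ as in Section 2, and $t_i$, $c_{ij}$ and $I$ as in Section 3.

\begin{proof}[Proof of Theorem \ref{T2}\,(i)]
Here $N=nm$. Lemma \ref{transfer} with $\mu\equiv1$, together with $c_{ij}\leq1$ and \eqref{eq:sums}, gives
\[
\sum_{i\neq j}|P_{ij}|^q\leq\sum_{j=1}^Nf(t_j),
\]
and equality requires all $c_{ij}\in\{0,1\}$. Put $\tau:=m/N$. Since $t_*=\delta$, we have $\tau>t_*>z_1$.

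Let $\ell$ be the tangent line of $f$ at $\tau$. By strict concavity, $f<\ell$ on $[z_1,1]\setminus\{\tau\}$. Also $\ell(0)=-\tau^2h'(\tau)>0=f(0)$, so $f<\ell$ on $[0,z_1]$ by convexity. Therefore
\[
\sum_{j=1}^Nf(t_j)\leq N\ell(\tau)=m\,h(\tau),
\]
with equality only if all $t_j=\tau$. By \eqref{eq:holder} and \eqref{eq:hE},
\begin{equation}\label{eq:real}
\FP_{p,N,d}(X)\geq m\,E(N/m).
\end{equation}
The right side is $mE(n)=\FP_{p,N,d}(B_{N,d})$. If equality holds, then $P$ has type $(n,\ldots,n)$, and Lemma \ref{link} gives $X=B_{N,d}$ as in the proof of Theorem \ref{T1}.
\end{proof}

When $r>0$, simplices of two sizes have to be treated at once. Define
\[
\beta:=E(n)-E(M)>0,\qquad \alpha:=E(n)+\beta n,\qquad G(x):=E(x)+\beta x-\alpha .
\]
Then $G(n)=G(M)=0$. By \eqref{eq:der}, $G$ is strictly convex on $(1,2/\delta]$, which contains $(1,M]$. Since $N=(m-r)n+rM$, we have
\begin{equation}\label{eq:B}
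\FP_{p,N,d}(B_{N,d})=(m-r)E(n)+rE(M)=\alpha m-\beta N .
\end{equation}

The difficulty is that $G$ is negative between $n$ and $M$, so we must use the fact that the number of vertices of a simplex is an integer. We do this with a periodic subadditive function, a device familiar from integer programming \cite{GJ}. Put
\[
T(y):=-G(n+y)\qquad(0\leq y\leq1).
\]

\begin{lemma}\label{round}
Let finitely many numbers $\pi_j>0$ and $x_j\in(1,M]$ satisfy $\sum_j\pi_j=1$ and $\pi_jx_j\leq1$. Then
\[
\sum_j\pi_jG(x_j)+\sum_jT(\pi_jx_j)\geq0 .
\]
If equality holds, then the $x_j$ have a common value in $[n,M]$.
\end{lemma}

\begin{proof}
The function $T$ is concave and vanishes at $0$ and $1$, so it is nonnegative. Extend it to $\R$ with period $1$. The extension is subadditive. Indeed, let $a,b\in[0,1]$. If $a+b\leq1$, then $T(a+b)\leq T(a)+T(b)$ follows from concavity and $T(0)=0$. If $a+b>1$, apply this to the function $T(1-\cdot)$ and the numbers $1-a$ and $1-b$.

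Put $S:=\sum_j\pi_jx_j\in(1,M]$. By Jensen's inequality and subadditivity, the expression in the lemma is at least $G(S)+T(S)$. This is zero for $S\in[n,M]$ and positive for $S<n$. The last assertion follows from the strict convexity of $G$.
\end{proof}

Because two sizes occur, we replace H\"older's inequality by Young's inequality with a multiplier that depends on the row. For $0<t<1$ and $0\leq c\leq1$, set
\[
x(t):=\min\{1/t,M\},\qquad \lambda(t):=E(x(t)),
\]
\[
\Psi(t,c):=p\lambda(t)-(p-1)\lambda(t)^q\,t^\eps\big(c^{\eps/2}-t\big)+\frac\beta t-\alpha .
\]

\begin{lemma}\label{point}
Assume that $\frac{2}{kn}\leq\delta<\frac1n$.
\begin{enumerate}[{\rm (i)}]
\item The function $\lambda(t)^qt^{\eps/2}$ is increasing on $(0,1)$.
\item For $0<t<1$, $0<c\leq1$ and $x=x(t)$, we have
\[
tc\,\Psi(t,c)\geq tc\,G(x)+T(tcx).
\]
Equality can hold only if $c=1$ and $t\geq1/M$.
\end{enumerate}
\end{lemma}

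\begin{proof}
The assumption implies $k\geq3$. Hence $n\geq4$, $\delta<1/4$ and $\eps<1/3$.

(i) The claim is clear for $t\leq1/M$. For $x=1/t\in(1,M]$, we have
\[
\frac{d}{dx}\ln\big(E(x)^qx^{-\eps/2}\big)=\frac{p(\delta x-1)-\delta(x-1)/2}{(p-1)x(x-1)} .
\]
The numerator increases with $x$. At $x=M$ it is less than $p\delta-\delta n/2<0$, because $\delta M-1<\delta$. This proves (i).

(ii) Put $\omega:=\delta Mn^{-p}$. By \eqref{eq:der}, the functions $E''$ and $-E'''$ are positive and decreasing on $[n,M]$. Using $\delta n\geq2/k$ and $(k-1)(k+1)^3\leq k^3(k+2)$, we get
\[
n^pE''(n)\leq\frac{n^2}{k^3}\Big(2-\frac2k\Big)\leq\frac{2M}{kn}\leq\delta M .
\]
Also
\[
\frac{-E'''(n)}{E''(n)}=\frac{p\,(3-\delta n)}{k\,(2-\delta n)}\leq\frac43 .
\]
Hence $0<E''\leq\omega$ and $0<-E'''\leq\frac43\omega$ on $[n,M]$.

For $0<y\leq 1$, let
\[
D(y):=\frac{T(y)}y=-\beta-\int_0^1E'(n+sy)\,ds .
\]
We must show that $\Psi(t,c)\geq G(x)+xD(tcx)$. The bounds above give $|D'|\leq\omega/2$ and $D''\leq4\omega/9$. Moreover, $D(1)=0$ and $D'(1)=-\beta-E'(M)$. For $u,c\in(0,1]$, it follows that
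\begin{align}
D(uc)&\leq D(u)+\tfrac12\omega u(1-c),\label{eq:D1}\\
D(u)&\leq\big(\beta+E'(M)\big)(1-u)+\tfrac29\omega(1-u)^2.\label{eq:D2}
\end{align}
We also use the identity $E(x)^qx^{-\eps}=E(x)\,x/(x-1)$ and Bernoulli's inequality in the form
\begin{equation}\label{eq:bern}
(p-1)Mn^{-p}\big(1-c^{\eps/2}\big)\geq\tfrac12\omega(1-c),
\end{equation}
which is strict for $c<1$.

{\em Case 1: $t\geq1/M$.} Here $x=1/t$, and the identity above gives
\[
\Psi(t,c)=G(x)+(p-1)x^2(x-1)^{-p}\big(1-c^{\eps/2}\big).
\]
The function $x(x-1)^{-p}$ is decreasing, so it is at least $Mn^{-p}$. By \eqref{eq:bern}, and by \eqref{eq:D1} with $u=1$,
\[
\Psi(t,c)\geq G(x)+\tfrac12x\omega(1-c)\geq G(x)+xD(c).
\]
The first inequality is strict for $c<1$.

{\em Case 2: $t<1/M$.} Here $x=M$ and $G(x)=0$. Put $u:=Mt<1$ and $g(u):=u^\eps(M-u)$. Since $\alpha=E(M)+\beta M$ and $E(M)=Mn^{1-p}$, we find
\[
\frac{\Psi(t,c)}M=\beta\Big(\frac1u-1\Big)+(p-1)n^{-p}\big(n-g(u)\big)+(p-1)Mn^{-p}u^\eps\big(1-c^{\eps/2}\big).
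\]
We have $g(1)=n$ and $(p-1)n^{-p}g'(1)=E'(M)$. On $(0,1]$,
\[
(p-1)n^{-p}g''\leq-(1-\eps)\omega\leq-\tfrac23\omega .
\]
Taylor's formula, \eqref{eq:bern} and $u^\eps\geq u$ now give
\[
\frac{\Psi(t,c)}M\geq\big(\beta+E'(M)\big)(1-u)+\tfrac13\omega(1-u)^2+\tfrac12\omega u(1-c).
\]
By \eqref{eq:D2} and \eqref{eq:D1}, the right side is strictly larger than $D(uc)=D(tcx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(ii)]
The assumptions of Lemma \ref{point} hold, and $t_i<1$ by Lemma \ref{link}. For $i\in I$ write $\lambda_i:=\lambda(t_i)$. Young's inequality gives
\[
|A_{ij}|^p\geq p\lambda_i|A_{ij}||P_{ij}|-(p-1)\lambda_i^q|P_{ij}|^q ,
\]
with equality only if $|A_{ij}|^{p-1}=\lambda_i|P_{ij}|$. Summing over $i\in I$ and $j\neq i$, and using \eqref{eq:row}, we obtain
\[
\FP_{p,N,d}(X)\geq p\sum_{i\in I}\lambda_it_i-(p-1)\sum_{i,j\in I,\ i\neq j}\lambda_i^q|P_{ij}|^q .
\]
By Lemma \ref{point}\,(i), we may apply Lemma \ref{transfer} with $\mu=\lambda^q$ to the last sum. In addition, \eqref{eq:sums} gives
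\[
\sum_{j\in I}\lambda_jt_j=\sum_{i,j\in I}P_{ij}^2\lambda_j,\qquad |I|=\sum_{i,j\in I}\frac{P_{ij}^2}{t_j},\qquad m=\sum_{i,j\in I}P_{ij}^2 .
\]
Combining these facts, we arrive at
\begin{equation}\label{eq:final}
\FP_{p,N,d}(X)+\beta N-\alpha m\geq\beta\big(N-|I|\big)+\sum_{i\in I}t_i\sum_{j\in I}t_jc_{ij}\,\Psi(t_j,c_{ij}).
\end{equation}

Fix $i\in I$. For the indices $j$ with $c_{ij}>0$, put $\pi_j:=t_jc_{ij}$ and $x_j:=x(t_j)$. These numbers satisfy the assumptions of Lemma \ref{round}. By Lemma \ref{point}\,(ii) and Lemma \ref{round}, the inner sum in \eqref{eq:final} is nonnegative. In view of \eqref{eq:B}, $B_{N,d}$ is a minimizer.

Let $X$ be any minimizer, so that all the inequalities above are equalities. Then $|I|=N$, because $\beta>0$. By Lemma \ref{point}\,(ii), all $c_{ij}\in\{0,1\}$ and $x(t_j)=1/t_j$ for all $j$. By Lemma \ref{round}, $1/t_j$ is constant on each class and lies in $[n,M]$. Hence $P$ has type $(n_1,\ldots,n_m)$ with $n_a\in\{n,M\}$ and $\sum_an_a=N$. Exactly $r$ of the $n_a$ therefore equal $M$. We also have equality in \eqref{eq:row} and in Young's inequality, so Lemma \ref{link} gives $X=B_{N,d}$.
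\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(iii)]
The function $G$ is convex on $(1,2/\delta]$, increasing on $[1/\delta,\infty)$, and zero at $n$ and $M$. So it is nonnegative at all integers $x\geq2$. Since $\sum_a(k_a+1)\leq N$, it follows that every $L^d_{k_1,\ldots,k_m}$ has potential at least $\alpha m-\beta N$. By \eqref{eq:B}, it suffices to show that $B_{N,d}$ is not a minimizer.

As $0<r<m$, the family $B_{N,d}$ contains a simplex with $n$ vertices and a simplex with $M$ vertices. Together they consist of $2n+1$ vectors, which span a subspace of dimension $2n-1$ orthogonal to all the other vectors. We construct $Y\in S(2n+1,2n-1)$ with potential less than $E(n)+E(M)$.

Put $\nu:=n+\frac12$ and choose $\theta\in(0,\pi/4)$ with $\cos2\theta=1/(2n)$. In $\R^2$, take $n$ copies of $(\cos\theta,\sin\theta)$, $n$ copies of $(\cos\theta,-\sin\theta)$, and the vector $(0,1)$. These vectors form a tight frame, so their Gram matrix $H$ has rank $2$ and nonzero eigenvalues $\nu,\nu$. The matrix $(\nu\,\mathrm{Id}-H)/(\nu-1)$ is positive semidefinite, has unit diagonal, and has rank $2n-1$. Let $Y$ be a family with this Gram matrix.

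Among the off-diagonal entries of $H$, there are $2n(n-1)$ of modulus $1$, $2n^2$ of modulus $1/(2n)$, and $4n$ of modulus $\sin\theta$. Their squares sum to $2\nu(\nu-1)$. For $0<s\leq1$, Bernoulli's inequality gives $s^p\leq s^2+\delta s(1-s)$. Therefore
\[
\FP_{p,2n+1,2n-1}(Y)\leq\frac{2\nu(\nu-1)+2n\delta}{(\nu-1)^p}=2E(\nu)+\frac{2n\delta}{(\nu-1)^p}.
\]
Since $\delta\leq1/(5M^2)$ and $n^2\leq M(\nu-1)$, we have
\[
\frac{2n\delta}{(\nu-1)^p}\leq\frac25\,n^{-p-1}\cdot\frac{n^4}{M^2(\nu-1)^2}\leq\frac25\,n^{-p-1}.
\]
On the other hand, $E''$ is decreasing on $[n,M]$ and $M\geq3$. Hence
\[
E(n)+E(M)-2E(\nu)\geq\frac{E''(M)}4=\frac{(1-\delta)(2-\delta M)}4\,n^{-p-1}>\frac25\,n^{-p-1}.
\]
So replacing the two simplices by $Y$ strictly lowers the potential.
\end{proof}

\begin{remark}
The proof of \eqref{eq:real} uses only the condition $m/N>\delta$, so it also applies when $r>0$ and $2-p<1/(k+2)$. In that range, the error bound for linear interpolation shows that $\FP_{p,N,d}(B_{N,d})$ exceeds $mE(N/m)$ by at most $mE''(n)/8\leq m/(4k^{p+1})$. Since $E(N/m)>1$, the potential of $B_{N,d}$ is within a factor $1+\frac14k^{-p-1}$ of the minimum. For $k\geq3$, this covers the whole interval left open by Theorem \ref{T2}\,(ii).
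\end{remark}

\end{document}
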